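\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\mo}{\mathrm{mod}}

\begin{document}

\title{Exact Limits on Tests of General Relativity with Thermal Disk Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal spectra of accretion disks are used to measure black hole spins and to test General Relativity. Numerical studies have found that approximate parameter degeneracies make such tests difficult. We prove that the degeneracy becomes exact once the metric contains free radial functions. Within the Novikov-Thorne model, and including all lensed images, the spectrum of any subextremal Kerr black hole at any inclination below $90^\circ$ equals, at every frequency, that of a regular non-rotating black hole of the same mass and distance seen face-on. In a class of metrics with a Carter constant, we give the necessary and sufficient condition for such a match. It constrains the orbital dynamics through a single number. Above any fixed frequency even this constraint disappears: the radius, frequency and binding energy of the innermost stable orbit are unconstrained at every finite precision. For face-on Schwarzschild sources, an exact degeneracy persists in spherical symmetry with all astrophysical parameters frozen. When the inclination is known and nonzero, we show that the worst-case error on the rotation curve decreases at best as a power of the logarithm of the precision.
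\end{abstract}

\maketitle

\section{Introduction}

The soft X-ray spectrum of an accreting stellar-mass black hole (BH) is well described as thermal emission from a thin disk~\cite{NT,PT}. If the BH is assumed to be a Kerr BH, this spectrum measures its spin~\cite{Zhang}. If the Kerr metric is replaced by a deformed, or bumpy, one, the same measurement becomes a test of General Relativity (GR)~\cite{BB}.

C\'ardenas-Avenda\~no, Godfrey, Yunes and Lohfink~\cite{CGYL} examined how informative this test is. They used a non-rotating Rezzolla-Zhidenko (RZ) metric~\cite{RZ} with one deformation parameter $\epsilon$ and sampled the likelihood numerically. They found that covariances with the accretion rate and the inclination leave $\epsilon$ almost unconstrained. This obstruction is a matter of precision. In their analysis $\epsilon$ can be constrained when the other parameters are frozen, and they estimate that it could also be constrained with errors a hundred times smaller.

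Related work has reached conclusions of the same kind. Kong, Li and Bambi~\cite{Kong} found that the continuum fixes only one combination of spin and deformation. Metrics with the same innermost stable circular orbit (ISCO) were found to have very similar spectra~\cite{Hoormann,Kraw}. The degeneracy was then seen in fits to simulated and real data~\cite{Zhou,Tripathi}, and it recurs in recent studies of particular alternatives to Kerr~\cite{Liu,DG}. These degeneracies are approximate, and they were found numerically in families with a few parameters. Exact degeneracies are known for shadows~\cite{Lima} and for photon-sphere data~\cite{Lobos}, which probe only the bound photon orbits. A disk spectrum is trivially unchanged by a deformation that no observed ray crosses, or by a conformal factor equal to one on the disk. We know of no exact result for deformations that alter the motion of the emitting gas.

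This leaves a basic question open: could a sufficiently good thermal spectrum establish that the gas orbits a Kerr BH? We study this question analytically, with the disk model of Ref.~\cite{CGYL} and exact light propagation.

Our method has two ingredients. A sum of blackbody spectra depends only on how much apparent area lies at each temperature, as is familiar from the inverse blackbody problem~\cite{Bojarski}. In addition, the rays that reach a face-on observer carry no axial angular momentum, so the orbits of the gas can be changed without changing the lensing. We rearrange the Kerr image into concentric rings and construct a metric that produces those rings.

Our first study gives a necessary and sufficient condition for a prescribed orbital dynamics to reproduce a given Kerr spectrum exactly. It implies that every Kerr spectrum is also the spectrum of a static BH with the same mass and distance. Our second study shows that, above any positive frequency, \emph{every} admissible orbital dynamics reproduces \emph{every} Kerr spectrum to any desired accuracy.

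In these two studies the Kerr source has any inclination, but its mimic is seen face-on. They therefore apply when the inclination is fitted, as in Ref.~\cite{CGYL}, or when the source is itself face-on. The remaining studies freeze all astrophysical parameters. The third gives an infinite-dimensional exact degeneracy in spherical symmetry, for a face-on source. The fourth gives a weaker, logarithmic limit for any spin and any known inclination.

Section~\ref{metric} introduces the metrics and Sec.~\ref{disk} the disk model. Section~\ref{methods} develops the rearrangement method, Sec.~\ref{studies} proves the four results, and Sec.~\ref{concl} discusses their scope. We set the constants of Newton, Planck and Boltzmann and the speed of light to one. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{A bumpy BH metric with prescribed orbits}
\label{metric}

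Equatorial circular geodesics depend only on the $(t,\phi)$ part of the metric on the equator. In terms of the circumferential radius $R$, this part is
\begin{equation}
-N^2(R)\,dt^2+R^2\,[d\phi-\omega(R)\,dt]^2 .
\label{seed}
\end{equation}
It determines the orbital frequency $\Omega$, the specific energy $E$, the specific angular momentum $L$, and $z\equiv E-\Omega L=1/u^t$.

We call $(N,\omega)$ a \emph{seed} if it has the following properties.
\begin{enumerate}
\item $N^2$ and $\omega$ are smooth for $R\ge R_0>0$. The function $N^2$ has a simple zero at $R_0$ and is positive beyond it.
\item $N^2=1-2M/R+O(R^{-2})$ and $\omega=O(R^{-3})$, with remainders that may be differentiated.
\item There is a smooth family of timelike circular geodesics for $R\ge R_\inn>R_0$, with $L>0$ and $\Omega_{,R}<0$. The derivative $L_{,R}$ has a simple zero at $R_\inn$ and is positive beyond it.
\end{enumerate}
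We refer to $R_\inn$ as the ISCO. All spacetimes in this paper have the same Keplerian mass $M$.

The Kerr metric with $|a|<M$ gives a seed, with $a<0$ for retrograde disks. So does the metric of Ref.~\cite{CGYL}, for which
\begin{equation}
N^2=1-\frac{2M}{R}+\frac{q}{R^3},\qquad q=\frac{8\epsilon M^3}{(1+\epsilon)^3},\qquad \omega=0,\qquad -1<\epsilon<\tfrac12 .
\label{RZseed}
\end{equation}
This is the range in which $2M/(1+\epsilon)$ is the outermost zero of $N^2$ and is simple. To check property 3, set $M=1$. Then $\Omega^2=R^{-3}-\frac32qR^{-5}$, and $L_{,R}$ has the sign of $1-6R^{-1}+\frac32qR^{-2}+10qR^{-3}-\frac{15}{2}q^2R^{-5}$. For $q\le0$ this expression is negative at the photon orbit and has positive derivative. For $0<q<32/27$ it is negative at $R=5$ and has positive derivative beyond.

One number attached to a seed will play a special role:
\begin{equation}
\Lambda\equiv L(R_\inn)+\int_{R_\inn}^\infty(1-z)\,L_{,R}\,dR .
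\label{Lambda}
\end{equation}
The geodesic identity $dz=-L\,d\Omega$ shows that $z$ increases to one, so $\Lambda>L(R_\inn)>0$. For the Schwarzschild metric, $\Lambda=[\sqrt6+\sqrt3\ln(1+\sqrt2)]M\approx3.976M$.

We now extend a seed to a spacetime. Let $f=1-2M/r$, and let $x$ be the tortoise coordinate, $dx=dr/f$. We call a map $R(r)$ from $[2M,\infty)$ onto $[R_0,\infty)$ \emph{admissible} if it is smooth near $2M$, its derivative is positive and locally Lipschitz, and
\begin{equation}
R=r+O(1),\qquad R_{,r}=1+O(1/r).
\label{falloff}
\end{equation}
With $N$ and $\omega$ evaluated at $R(r)$, define $W=N^2/f$ and $V=Wr^2/R^2-1>-1$. Our metric is
\begin{equation}
ds^2=W\left[-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2+\frac{r^2\sin^2\theta}{1+V\sin^2\theta}\,(d\phi-\omega\,dt)^2\right].
\label{g}
\end{equation}
Its equatorial $(t,\phi)$ part is Eq.~\eqref{seed}. It therefore has the ISCO radius, ISCO frequency and efficiency $1-E(R_\inn)$ of the seed, whatever the map $R(r)$.

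The inverse metric is
\begin{equation}
W g^{\mu\nu}\partial_\mu\partial_\nu=-\frac{(\partial_t+\omega\partial_\phi)^2}{f}+f\partial_r^2+\frac{1}{r^2}\left(\partial_\theta^2+\frac{\partial_\phi^2}{\sin^2\theta}\right)+\frac{V}{r^2}\partial_\phi^2 .
\label{ginv}
\end{equation}
This has the separable form of Refs.~\cite{BF,PK}, with Carter constant $p_\theta^2+p_\phi^2\cot^2\theta$. In particular, the circular orbits are vertically stable.

The spacetime is a regular BH. The axis is regular because $\partial_\phi$ is a smooth vector field. The function $W$ is smooth and positive at $r=2M$, so the metric extends across this horizon in the ingoing coordinates $t+x$ and $\phi+\int\omega\,dx$. The exterior has no closed causal curves, since $g^{tt}<0$. The first derivatives of the metric are locally Lipschitz, so geodesics are unique and the curvature is locally bounded. By Eq.~\eqref{falloff}, the metric approaches the flat one as $O(1/r)$, with first derivatives $O(1/r^2)$.

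Finally, Eq.~\eqref{ginv} shows that photons with $p_\phi=0$ follow exactly the Schwarzschild paths in the $(r,\theta)$ plane.

\section{Accretion disk model}
\label{disk}

The disk is opaque, extends from the ISCO to infinity, and has no torque at its inner edge. The region inside the ISCO is dark and transparent. Each ring radiates as a blackbody whose temperature obeys~\cite{PT}
\begin{equation}
\sigma T^4=\frac{\dot M}{4\pi NR\sqrt{g_{rr}}}\,\frac{-\Omega_{,r}}{z^2}\,J,\qquad J\equiv\int_{r_\inn}^r z\,L_{,r'}\,dr' .
\label{PTflux}
\end{equation}
Here $\sigma$ is the Stefan-Boltzmann constant and $\dot M$ is the accretion rate. As in Ref.~\cite{CGYL}, returning radiation is neglected.

An observer at distance $D$ and inclination $0\le i<\pi/2$ labels rays by screen coordinates $(\alpha,\beta)$. We write $b^2=\alpha^2+\beta^2$. The ratio of a photon's angular momentum to its energy is $\lambda=-\alpha\sin i$. Each ray is followed backward until it first meets the disk, after any number of windings. Its pixel then shows a blackbody of apparent temperature
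\begin{equation}
\Theta=\frac{zT}{1-\Omega\lambda},
\label{Theta}
\end{equation}
with $\Theta=0$ if the ray misses the disk.

Let the \emph{area function} $A(\tau)$ be the screen area on which $\Theta>\tau$. With $B_\nu(T)=2\nu^3/(e^{\nu/T}-1)$, the observed spectrum is
\begin{equation}
F_\nu=\frac1{D^2}\int B_\nu(\Theta)\,d\alpha\,d\beta=\frac1{D^2}\int_0^\infty A(\tau)\,\partial_\tau B_\nu(\tau)\,d\tau .
\label{F}
\end{equation}
Two sources with the same $A/D^2$ thus have the same spectrum.

For the metric \eqref{g} seen face-on, $\lambda=0$ and $\sqrt{g_{rr}}=N/f$. Hence
\begin{equation}
\Theta^4=\Phi(R)\,\frac{dR}{dx},\qquad \Phi\equiv\frac{\dot M z^2J\,|\Omega_{,R}|}{4\pi\sigma N^2R}.
\label{Phi}
\end{equation}
The function $\Phi(R)$ depends only on the seed and on $\dot M$. It is smooth, has a double zero at $R_\inn$, and is positive beyond it.

At large $R$, the quantities $\Omega_{,R}$, $L$ and $z$ take their Newtonian values up to factors $1+O(1/R)$. Equation~\eqref{Lambda} gives $J=\sqrt{MR}-\Lambda+O(R^{-1/2})$, and so
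\begin{equation}
\Phi=\frac{k}{R^3}\left[1-\frac{\mu}{\sqrt R}+O(R^{-1})\right],\qquad k\equiv\frac{3M\dot M}{8\pi\sigma},\qquad \mu\equiv\frac{\Lambda}{\sqrt M}.
\label{Phiasym}
\end{equation}
In the Kerr metric, $(zT)^4$ has this same expansion in the Boyer-Lindquist radius.

\section{Rearrangement Methods}
\label{methods}

In this section we establish two properties of the Kerr area function. We then rearrange the Kerr image into rings and find the map $R(r)$ that produces them.

Set $u=1/r$ and $w=\cos\theta$. With dots denoting derivatives in Mino time, Kerr null geodesics obey~\cite{GL}
\begin{align}
\dot u^2&=1-(\eta+\lambda^2-a^2)u^2+2M[\eta+(\lambda-a)^2]u^3-a^2\eta u^4,\label{udot}\\
\dot w^2&=\eta-(\eta+\lambda^2-a^2)w^2-a^2w^4,\label{wdot}
\end{align}
where $\eta=\beta^2+(\alpha^2-a^2)\cos^2i$. A backward ray starts with $u=0$, $\dot u=1$, $w=\cos i$ and $\dot w=\beta\sin i$. We use the second-order forms of these equations. They are polynomial, so their solutions depend smoothly on the pixel.

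\begin{lemma}\label{cold}
Let $r_\tau=(k/\tau^4)^{1/3}$. As $\tau\to0$, a Kerr disk has
\begin{equation}
A(\tau)=\pi\cos i\left[r_\tau^2-\tfrac23\mu\,r_\tau^{3/2}+O(r_\tau)\right].
\label{Aasym}
\end{equation}
The same holds at $i=0$ for the metric \eqref{g}, with any seed and any admissible map.
\end{lemma}

\begin{proof}
Let $\psi$ be $b$ times the Mino time. For large $b$, the functions $bu$ and $w$ obey unit harmonic oscillator equations in $\psi$, up to terms $O(1/b)$. To this accuracy,
\[
bu=\sin\psi,\qquad w=\cos i\cos\psi+(\beta/b)\sin i\sin\psi .
\]
The first zero of $w$ has $\cot\psi=-(\beta/b)\tan i$, so $\sin\psi\ge\cos i$ there. Write $\alpha=\bar r\cos\varphi$ and $\beta=\bar r\cos i\sin\varphi$. The ray then meets the disk at $r=\bar r+O(1)$, uniformly in $\varphi$. Equations~\eqref{Theta} and \eqref{Phiasym} give
\[
\Theta^4=k\bar r^{-3}\left[1-\mu_\varphi\bar r^{-1/2}+O(1/\bar r)\right],\qquad \mu_\varphi=\mu+4\sqrt M\sin i\cos\varphi .
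\]
Outside a fixed bounded region, the set $\Theta>\tau$ therefore agrees with $\bar r<r_\tau-\frac13\mu_\varphi r_\tau^{1/2}$ up to a band of bounded width. Integrating the area element $\cos i\;\bar r\,d\bar r\,d\varphi$ gives Eq.~\eqref{Aasym}. The bounded region contains all higher-order images and contributes $O(1)$.

For the metric \eqref{g} seen face-on, the rays are those of Schwarzschild. Equations~\eqref{falloff}, \eqref{Phi} and \eqref{Phiasym} give the same expansion of $\Theta^4$ with $i=0$.
\end{proof}

The next lemma says that the Kerr image has no gaps in temperature. This is what will keep the curvature of the mimic bounded.

\begin{lemma}\label{nogap}
For a Kerr disk, $\Theta$ attains a maximum $\tau_m$, and there is a constant $c>0$ such that
\begin{equation}
A(\tau)-A(\tau')\ge c\,(\tau'^2-\tau^2)\qquad\text{for }0<\tau<\tau'\le\tau_m .
\label{gap}
\end{equation}
\end{lemma}

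\begin{proof}
Stop each backward ray when it first reaches the equatorial plane, reaches the horizon, or returns to infinity. Let $u_0(\alpha,\beta)$ be the value of $u$ at that moment.

Every ray stops in finite Mino time. If $\eta>0$, then $w$ oscillates through zero. If $\eta\le0$, then $w$ never vanishes and $\lambda^2\le a^2$. Since $\eta+(\lambda-a)^2=\beta^2+(\alpha+a\sin i)^2$, Eq.~\eqref{udot} then gives $\dot u\ge1$, and the ray is captured. This second case includes the central pixel.

Each stopping event is transversal. A ray tangent to the equatorial plane or to the horizon would lie in that surface, and $|\dot u|=1$ at $u=0$. By the implicit function theorem, the stopping time is locally a minimum of finitely many smooth functions. Hence $u_0$ is locally Lipschitz. It is smooth on the primary image, which is the set $0<u_0<1/r_\inn$.

Let $Y=\Theta^2$ on the primary image and $Y=0$ elsewhere. The function $(zT)^2$ has a simple zero at the ISCO and behaves as $u^{3/2}$ at infinity. Also, $1-\Omega\lambda>0$ for any photon that meets a timelike circular orbit. Thus $Y$ is locally Lipschitz on the whole screen. It vanishes near the central pixel and tends to zero at infinity. It therefore attains a maximum $\tau_m^2$ at a pixel where it is smooth and has zero gradient.

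No higher-order image is hotter. Suppose a ray first crosses the plane inside the ISCO and later meets the disk at radius $r$. Then $u_0>1/r$ at its pixel. If we increase $\beta$ at fixed $\alpha$, then $u_0$ tends continuously to zero, so it takes the value $1/r$. That pixel is in the primary image and has the same $r$ and $\lambda$, and hence the same $\Theta$.

Now join the hottest pixel by straight segments to a small neighborhood of the central pixel on which $Y=0$. The directions of these segments fill an angle $\vartheta>0$. If $\varrho$ is the distance from the hottest pixel, then $|Y_{,\varrho}|\le C\varrho$ almost everywhere on each segment, with a common $C$. Along each segment $Y$ falls from $\tau_m^2$ to zero, so
\[
\int_{\tau^2<Y\le\tau'^2}\varrho\,d\varrho\ \ge\ \frac1C\int_{\tau^2<Y\le\tau'^2}|Y_{,\varrho}|\,d\varrho\ \ge\ \frac{\tau'^2-\tau^2}{C}.
\]
Integrating over directions gives Eq.~\eqref{gap} with $c=\vartheta/C$.
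\end{proof}

We next describe the lensing seen by a face-on observer of the metric \eqref{g}. The rays obey $u_{,\psi\psi}+u=3Mu^2$ with $u(0)=0$ and $u_{,\psi}(0)=1/b$, and they first cross the plane at $\psi=\pi/2$. The derivative $g=\partial u/\partial(1/b)$ obeys $g_{,\psi\psi}+g=6Mug$. Variation of constants gives $u\ge b^{-1}\sin\psi$ and $g\ge\sin\psi$ on $[0,\pi/2]$. The impact parameter $b(r)$ of the first crossing is therefore smooth, with $b_{,r}>0$ for $r\ge2M$. At large $r$ we have $b=r+O(1)$ and $b_{,r}\to1$.

We will place the ISCO at a coordinate radius $r_1\in(2M,3M)$. This does not restrict its circumferential radius, which is $R_\inn$. A ray that passes inside $r_1$ is captured, so there are no higher-order images. The part of the disk inside $r$ has apparent area
\begin{equation}
y(r)=\pi\left[b(r)^2-b(r_1)^2\right]=\pi r^2+O(r).
\label{y}
\end{equation}
The derivative $dx/dy$ tends to zero at infinity, and it is bounded on $y\ge0$, locally uniformly in $r_1$.

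Let $\hat A$ be a positive multiple of a Kerr area function, and let $\hat c$ be its constant in Eq.~\eqref{gap}. For $0<\kappa<\hat c/2$ and $X\ge0$, set
\begin{equation}
p(\tau)=\kappa\tau^2+\tfrac12\max\{X-\hat A(\tau),0\},
\end{equation}
and define a temperature profile by
\begin{equation}
\Theta(y)=\sup\{\tau\in(0,\tau_m):\ p(\tau)<y<p(\tau)+\hat A(\tau)\},\qquad \Theta(0)=0.
\label{profile}
\end{equation}

\begin{lemma}\label{rings}
The profile \eqref{profile} has area function $\hat A$. Its square is Lipschitz in $y$, positive for $y>0$, and equal to $y/\kappa$ near $y=0$. The integral $I=\int\Theta^4dx$ depends continuously on $(r_1,\kappa,X)$ and takes every positive value.
\end{lemma}

\begin{proof}
As a function of $\tau^2$, the left endpoint $p$ increases at a rate of at least $\kappa$. By Lemma~\ref{nogap}, the right endpoint $p+\hat A$ decreases at a rate of at least $\hat c/2-\kappa$. Both are right-continuous. The intervals are therefore nested, and the set $\Theta>\tau$ is exactly $(p,p+\hat A)$, which has length $\hat A(\tau)$. The two rate bounds make $\Theta^2$ Lipschitz. As $\tau\to0$ we have $\hat A\to\infty$, so $p=\kappa\tau^2$ for small $\tau$ and the intervals exhaust $(0,\infty)$.

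Integrating over level sets gives
\begin{equation}
I=\int_0^{\tau_m}4\tau^3\left[x(p+\hat A)-x(p)\right]d\tau ,
\label{I}
\end{equation}
where $x$ is regarded as a function of $y$. By Lemma~\ref{cold}, the integrand is at most $C\tau^3\hat A=O(\tau^{1/3})$. Dominated convergence shows that $I$ is continuous.

If $X\to\infty$ at fixed $r_1$ and $\kappa$, then $p\to\infty$ for each $\tau$. The bracket tends to zero, and so does $I$. If instead $X=0$, $\kappa\to0$ and $r_1\to2M$, then $x(p)\to-\infty$ while $x(p+\hat A)$ stays finite. Fatou's lemma gives $I\to\infty$. The parameter domain is connected, so every intermediate value occurs.
\end{proof}

\begin{lemma}\label{realize}
Fix a seed and an accretion rate. Let $\Theta^2$ be locally Lipschitz, positive for $r>r_1$, and equal to $y/\kappa$ near $r_1$. Suppose that $\int\Theta^4dx=\int_{R_\inn}^\infty\Phi\,dR$. Then
\begin{equation}
\int_{R(r)}^\infty\Phi\,dR'=\int_r^\infty\Theta^4\,\frac{dr'}{f}
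\label{transport}
\end{equation}
defines, after extension to $r<r_1$, a map that is admissible except possibly for Eq.~\eqref{falloff}. The face-on disk of the resulting metric has apparent temperature $\Theta$.
\end{lemma}

\begin{proof}
Equation~\eqref{transport} defines an increasing bijection from $[r_1,\infty)$ onto $[R_\inn,\infty)$. For $r>r_1$, its derivative $R_{,r}=\Theta^4/(f\Phi)$ is positive and locally Lipschitz. This relation is Eq.~\eqref{Phi}.

Near the inner edge, rewrite Eq.~\eqref{transport} with integrals that start at $R_\inn$ and $r_1$. Both integrands are smooth with double zeros. The cube roots of the integrals are then smooth with simple zeros, so $R$ is smooth at $r_1$ with $R_{,r}>0$. We extend it to $[2M,r_1]$ by any smoothly matching diffeomorphism onto $[R_0,R_\inn]$.
\end{proof}

\section{Degeneracy Studies}
\label{studies}

In each study the \emph{signal} is the spectrum $F_\nu$ of a Kerr disk with parameters $(M,a,\dot M,D,i)$. The \emph{model} is a deformed BH of the same mass, and its quantities carry the label ``mod''. Table~\ref{cases} lists the four cases.

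\begin{table}[h]
\begin{tabular}{|c|l|l|c|l|}\hline
Case & Signal & Model metric & $i_\mo$ & Agreement\\ \hline
A & any $a$, any $i$ & Eq.~\eqref{g}, one condition on the seed & $0$ & exact at all frequencies\\
B & any $a$, any $i$ & Eq.~\eqref{g}, any seed & $0$ & any accuracy for $\nu\ge\nu_0$\\
C & $a=0$, $i=0$ & spherically symmetric & $i$ & exact at all frequencies\\
D & any $a$, any $i$ & conformal to Kerr & $i$ & between pairs of models\\ \hline
\end{tabular}
\caption{The four studies. In cases C and D the accretion rate and distance are frozen at the signal values. In case B they may be given any values, including those of the signal.}
\label{cases}
\end{table}

\subsection{Case A: Exact Mimics of Kerr Spectra}

\begin{theorem}\label{main}
Fix a signal with $|a|<M$ and $0\le i<\pi/2$. Fix a seed, an accretion rate $\dot M_\mo$ and a distance $D_\mo$, and let $\xi=(D_\mo/D)\sqrt{\cos i}$. There is an admissible map for which the face-on spectrum of the metric \eqref{g} equals $F_\nu$ for all $\nu>0$ if and only if
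\begin{equation}
\dot M_\mo=\xi^3\dot M\qquad\text{and}\qquad\Lambda_\mo=\xi^{1/2}\Lambda .
\label{conditions}
\end{equation}
\end{theorem}

\begin{proof}
We first prove necessity. Inserting Lemma~\ref{cold} into Eq.~\eqref{F} gives, as $\nu\to0$,
\begin{equation}
F_\nu=\frac{\pi\cos i}{D^2}\left[\gamma_{8/3}\,k^{2/3}\nu^{1/3}-\tfrac23\gamma_2\,\mu k^{1/2}\nu\right]+O(\nu^{5/3}).
\label{low}
\end{equation}
Here $\gamma_s=\int_0^\infty\tau^{-s}\partial_\tau B_1(\tau)\,d\tau$, which is finite and positive for $s>1$. The model obeys the same formula with $i=0$. Equating the two coefficients gives $k_\mo=\xi^3k$ and $\mu_\mo=\xi^{1/2}\mu$, which is Eq.~\eqref{conditions}.

For sufficiency, take $\hat A=(D_\mo/D)^2A$. By Lemma~\ref{rings} we can choose $(r_1,\kappa,X)$ so that $I=\int\Phi\,dR$. Lemma~\ref{realize} then gives a metric whose face-on area function is $\hat A$. By Eq.~\eqref{F}, its spectrum is $F_\nu$.

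It remains to check Eq.~\eqref{falloff}. Put $\hat r=(k_\mo/\tau^4)^{1/3}=\xi r_\tau$. Lemma~\ref{cold} and Eq.~\eqref{conditions} give
\[
\hat A=\pi\left[\hat r^2-\tfrac23\mu_\mo\hat r^{3/2}+O(\hat r)\right].
\]
Since $p$ is bounded, Eq.~\eqref{y} places the outer boundary of the set $\Theta>\tau$ at $r=\hat r-\frac13\mu_\mo\hat r^{1/2}+O(1)$. Inverting this relation,
\[
\Theta^4=k_\mo r^{-3}\left[1-\mu_\mo r^{-1/2}+O(1/r)\right].
\]
This matches the expansion \eqref{Phiasym} of $\Phi$. Integrating both sides of Eq.~\eqref{transport} and raising them to the power $-1/2$, we find
\[
R+\tfrac25\mu_\mo\sqrt R=r+\tfrac25\mu_\mo\sqrt r+O(1).
\]
Hence $R=r+O(1)$, and $R_{,r}=\Theta^4/(f\Phi)=1+O(1/r)$.
\end{proof}

At a known distance, the whole spectrum thus imposes one scalar condition on the two functions $N$ and $\omega$. At an unknown distance it imposes none, because Eq.~\eqref{conditions} can be solved for $D_\mo$ and $\dot M_\mo$. This is an exact counterpart of the numerical finding that the continuum measures one parameter of the geometry~\cite{Kong}. In our class that parameter is $\Lambda$, rather than the ISCO radius or the efficiency.

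\begin{corollary}
Every signal is reproduced at all frequencies by a static BH of the form \eqref{g}, seen face-on, with the same mass and distance and with $\dot M_\mo=\dot M\cos^{3/2}i$.
\end{corollary}

\begin{proof}
It suffices to show that seeds with $\omega=0$ realize every $\Lambda>0$. Write $\Lambda=\Lambda_0M$ for the Schwarzschild value. For the seeds \eqref{RZseed} with $q<0$, we have $L^2\ge MR+\frac32|q|/R\ge\sqrt{6M|q|}$. Thus $\Lambda\to\infty$ as $\epsilon\to-1$, and by continuity all values above $\Lambda_0M$ occur.

For smaller values, put part of the mass in a Hernquist-type halo~\cite{Hernquist}:
\[
N^2=1-\frac{2m}{R}-\frac{2(M-m)}{R+\ell},\qquad 0<m_0\le m\le M .
\]
Let $\mathcal M=m+(M-m)R^2/(R+\ell)^2\le M$. Then $\Omega^2=\mathcal M/R^3$ is decreasing, and $L_{,R}$ has the sign of $(R\mathcal M)_{,R}N^2-4\mathcal M^2/R$. This is positive for $R>6M$, because $(R\mathcal M)_{,R}\ge\mathcal M$ and $N^2\ge1-2M/R$.

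As $\ell\to\infty$, $N^2$ converges smoothly on compact intervals to $1-2m/R$, uniformly in $m$. For large $\ell$ these functions are therefore seeds. The integrand of Eq.~\eqref{Lambda} is uniformly $O(R^{-3/2})$, so $\Lambda\to\Lambda_0m$. At fixed large $\ell$, varying $m$ covers all values from approximately $\Lambda_0m_0$ up to $\Lambda_0M$. Since $m_0$ is arbitrary, the claim follows.
\end{proof}

For example, the fiducial source of Ref.~\cite{CGYL} has $a=0$ and $i=60^\circ$. At the same distance, it is mimicked exactly using any seed with $\Lambda_\mo=2^{-1/4}\Lambda_0M\approx3.34M$ and $\dot M_\mo=2^{-3/2}\dot M$. The likelihood ratio between these models and the true one equals one for every detector and every exposure.

\subsection{Case B: Arbitrary Orbits in an Observing Band}

The conditions \eqref{conditions} come from the limit $\nu\to0$. A real instrument has a lowest frequency, and it cannot enforce them.

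\begin{theorem}\label{band}
Fix any signal, any seed, any positive $\dot M_\mo$ and $D_\mo$, and any $\nu_0>0$. For every sufficiently large $r_c$ there is an admissible map with $R(r)=r$ for $r\ge r_c$ whose face-on spectrum satisfies
\begin{equation}
\left|\frac{F^\mo_\nu}{F_\nu}-1\right|\le C\exp\left(-c\,\nu\,r_c^{3/4}\right)\qquad\text{for all }\nu\ge\nu_0 .
\label{wien}
\end{equation}
The constants do not depend on $r_c$ or $\nu$.
\end{theorem}

\begin{proof}
Take $\hat A=(D_\mo/D)^2A$. By Lemma~\ref{rings}, there is a compact path of parameters $(r_1,\kappa,X)$ along which $I-\int\Phi\,dR$ changes sign. By Lemma~\ref{cold}, $\Theta\le Cr^{-3/4}$ at large $r$, uniformly along this path.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to one on $[0,\frac12]$ and to zero on $[1,\infty)$. Define
\[
\Theta_c^4=\chi(r/r_c)\,\Theta^4+[1-\chi(r/r_c)]\,f\,\Phi(r).
\]
This changes $I$ by $O(r_c^{-2})$. The new integral is still continuous along the path, by Eq.~\eqref{I} with $\chi\,dx$ in place of $dx$. For large $r_c$ the sign change survives, so $\int\Theta_c^4dx=\int\Phi\,dR$ at some point of the path. We apply Lemma~\ref{realize} there. Equation~\eqref{transport} gives $R=r$ for $r\ge r_c$, so the map is admissible.

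The profile $\Theta$ yields exactly $F_\nu$. The profiles $\Theta$ and $\Theta_c$ differ only for $r>r_c/2$, where both are at most $Cr^{-3/4}$. For $\nu\ge\nu_0$, it follows that
\[
|F^\mo_\nu-F_\nu|\le C\int_{r_c/2}^\infty B_\nu(Cr^{-3/4})\,r\,dr\le C\nu^3\exp\left(-c\,\nu\,r_c^{3/4}\right).
\]
On the other hand, $F_\nu\ge D^{-2}A(\tau_m/2)B_\nu(\tau_m/2)\ge c\,\nu^3e^{-2\nu/\tau_m}$. Dividing gives Eq.~\eqref{wien} for large $r_c$.
\end{proof}

A fractional accuracy $\delta$ requires only $r_c=O([\ln(1/\delta)]^{4/3})$, and the seed stays fixed as $\delta\to0$. For the Kerr seeds and the seeds \eqref{RZseed}, both $W-1$ and $V$ are $O(r^{-3})$ beyond $r_c$. These mimics therefore have the same first post-Newtonian parameters as GR.

In particular, a Schwarzschild signal is fitted to any accuracy by gas that moves as in the metric of Ref.~\cite{CGYL} with any $\epsilon\in(-1,\frac12)$, or as in a Kerr metric of any spin. This remains true with $M$, $\dot M$ and $D$ frozen. Read in reverse, the theorem describes a fundamental bias. If nature chose the mimic, a Kerr model of an unrelated spin would fit the data with no detectable residual.

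\subsection{Case C: Spherical Symmetry with Frozen Parameters}

The mimics above are axisymmetric and can be far from Kerr. We now show that exact degeneracy also occurs for arbitrarily small deformations that preserve spherical symmetry, which is the setting of the RZ parametrization.

\begin{theorem}\label{sph}
Let the signal have $a=0$ and $i=0$. There is an infinite-dimensional family of static, spherically symmetric $C^2$ BH metrics whose spectra, at the same $M$, $\dot M$, $D$ and $i$, equal $F_\nu$ for all $\nu$. Each is exactly Schwarzschild beyond a finite radius. No two are isometric in the region outside the ISCO.
\end{theorem}

\begin{proof}
We use metrics conformal to Schwarzschild,
\[
ds^2=N^2(x)\left[-dt^2+dx^2+\rho^2(d\theta^2+\sin^2\theta\,d\phi^2)\right],\qquad\rho=r/\sqrt f ,
\]
and keep the ISCO at $r=6M$, where we set $x=0$. Every ray then ends at the same $r$ as in Schwarzschild.

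\emph{Step 1: rearranging the rings.} The Schwarzschild profile has a single critical point. Indeed, with $M=1$ we have $\Theta^4\propto(r-3)r^{-9/2}J$ and $J_{,r}=(r-6)/[2\sqrt r(r-3)]$. The critical points are the zeros in $r>6$ of $H=J-\sqrt r(r-6)/(7r-27)$. With $s=r-6$, the derivative $H_{,r}$ has the sign of $42s^3+144s^2-90s-540$, which has one positive root. Since $H(6)=0$ and $H\to\infty$, there is exactly one such zero. Hence each set $\Theta>\tau$ is an interval $(r_-,r_+)$ whose endpoints are smooth in $\tau\in(0,\tau_m)$, with nonzero derivatives.

Let $S(r)$ be the apparent area of the disk inside $r$, summed over all images. The radius of each equatorial crossing is analytic in $b$. It is not constant, because it tends to $2M$ or $\infty$ at the ends of its domain. A single radius therefore occupies no area, and $S$ is continuous. The primary image alone makes $S$ increase at a rate bounded away from zero.

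Fix a compact interval $K\subset(0,\tau_m)$. On $K$, the function $S(r_-)$ increases with $\tau$ and $S(r_+)$ decreases, both at rates of at least some $c>0$. For any smooth $\Delta(\tau)$ supported in $K$ with $|\Delta_{,\tau}|<c$, the intervals
\[
S(r_-)+\Delta<S<S(r_+)+\Delta
\]
are still nested. They are the superlevel sets of a continuous profile $\Theta_\Delta(r)$ with the same area function as $\Theta$. This profile equals $\Theta$ near the ISCO and at large $r$. It converges uniformly to $\Theta$ as $\Delta\to0$ in $C^1$.

\emph{Step 2: solving for the metric.} Let primes denote $d/dx$, and let $v=\rho\Omega$. Then $z=N\sqrt{1-v^2}$ and $zL=N^2\rho^2\Omega$. The geodesic condition, the relation $J'=zL'$ and Eq.~\eqref{PTflux} are equivalent to
\begin{equation}
\frac{N'}{N}=\frac{v^2}{1-v^2}\frac{\rho'}{\rho},\qquad\frac{\Omega'}{\Omega}=-2\zeta\frac{\rho'}{\rho},\qquad J'=P(1-\zeta),\qquad\zeta\equiv\frac{Q\,\Theta_\Delta^4}{J},
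\label{ode}
\end{equation}
where
\[
P=\frac{2N^2\rho\rho'\Omega}{1-v^2}>0,\qquad Q=\frac{2\pi\sigma N\rho^2}{\dot M\rho'\Omega(1-v^2)}>0 .
\]
Orbits are stable where $\zeta<1$. For Schwarzschild, $\zeta=3(r-2M)/[4(r-3M)]$, which lies in $(\frac34,1)$ on the disk.

We integrate Eq.~\eqref{ode} inward from Schwarzschild data outside the rearranged region. Fix a small $x_1>0$. By continuous dependence, for small $\Delta$ the solution reaches $x_1$, stays close to Schwarzschild, and has $\frac12<\zeta<1$.

\emph{Step 3: the inner edge.} On $(0,x_1]$, $\Theta_\Delta^4$ is $x^2$ times a smooth positive function. As long as $\zeta\le1$, the derivatives $N'$ and $\Omega'$ are bounded. For small $x_1$, the pair $(N,\Omega)$ therefore stays near its Schwarzschild value at the ISCO, and
\[
\frac{\zeta'}{\zeta}=\frac2x+O(1)-\frac{P}{Q\,\Theta_\Delta^4}\,\zeta(1-\zeta),\qquad\frac{P}{Q\,\Theta_\Delta^4}\ge\frac{c}{x^2}.
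\]
The constants are independent of small $x_1$ and $\Delta$. If $x_1$ is small enough, then $\zeta'>0$ at $\zeta=1$ and $\zeta'<0$ at $\zeta=\frac12$. Moving inward, $\zeta$ cannot leave $(\frac12,1)$, so the solution continues to $x=0$.

For each $\delta>0$ and all sufficiently small $x$, we have $\zeta'\le-c\delta/x^2$ wherever $\zeta\le1-\delta$. This bound is not integrable, so $\zeta\to1$ as $x\to0$. Consequently $J=Q\Theta_\Delta^4/\zeta\to0$ and $L'\to0$. The orbit at $6M$ is marginally stable and torque-free, and $N$ is $C^2$ up to it.

\emph{Step 4: the interior.} Continue $W=N^2/f$ to $r<6M$ by its quadratic Taylor polynomial in $r$. Since $x_1$ can be taken arbitrarily small, this polynomial tends to one as $\Delta\to0$. The horizon is then regular. Timelike circular orbits exist only for $r>3M$, and there $L'$ has the sign of $(\rho^2\Omega)'$. In Schwarzschild this function is negative on $[3M,6M)$, with a simple zero at $6M$. The deformed function is $C^1$-close to it and also vanishes at $6M$, so it has the same sign. Hence $6M$ is the ISCO.

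The disk of this metric has the profile $\Theta_\Delta$, and so its spectrum is $F_\nu$. The geometry determines $\Theta_\Delta$ as a function of the invariant $\rho=R/N$. Different $\Delta$ therefore give non-isometric metrics.
\end{proof}

\subsection{Case D: Known Inclination}

When the inclination is known and nonzero, we do not obtain an exact mimic of the Kerr spectrum. We can still limit how fast knowledge of the metric improves with precision. The argument adapts two standard tools: Mandache's approach to exponential instability in inverse problems~\cite{Mandache}, and the use of the Borsuk-Ulam theorem in approximation theory~\cite{DHM}.

\begin{theorem}\label{known}
Fix any signal, with Kerr rotation curve $\Omega_K(r)$. Fix an annulus $r_\inn<r_a<r_b$, an integer $j\ge1$ and a sufficiently small $\delta>0$. For any $n-1$ frequencies, there are two smooth metrics $W_\pm(r)\,ds^2_{\rm Kerr}$, equal to Kerr for $r\ge r_b$, such that
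\[
\|\Omega_\pm-\Omega_K\|_{C^j}\le\delta,\qquad\max|\Omega_+-\Omega_-|\ge c\,\delta\,n^{-j},
\]
and whose spectra at the signal's $\dot M$, $D$ and $i$ coincide at those frequencies. If the frequencies are the Chebyshev points of a band $[\nu_0,\nu_1]$ with $\nu_0>0$, the two spectra differ by at most $Ce^{-cn}$ throughout the band. The constants do not depend on $n$.
\end{theorem}

\begin{proof}
Let $\Pi$ be a smooth bump supported in $(0,1)$. For $h\in[-1,1]^n$, set
\[
\Omega_h=\Omega_K+c\,\delta\,n^{-j}\sum_{l=0}^{n-1}h_l\,\Pi\!\left(n\frac{r-r_a}{r_b-r_a}-l\right),
\]
with $c$ chosen so that the $C^j$ bound holds. Let $U(r,\Omega)=-(g_{tt}+2\Omega g_{t\phi}+\Omega^2g_{\phi\phi})$ on the Kerr equator. Define $W$ by $W(r_b)=1$ and $W_{,r}/W=-U_{,r}/U$, where the partial derivative is evaluated at $\Omega=\Omega_h(r)$. This is the condition for $\Omega_h$ to be geodesic in the metric $W\,ds^2_{\rm Kerr}$.

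Outside the annulus $W$ is constant. Inside it, $L_{,r}>0$ and $\Omega_{h,r}<0$ for small $\delta$. The coordinate position of the ISCO and all light rays are thus unchanged. By compactness, $1-\Omega_h\lambda$ is bounded away from zero on rays that end in the annulus. Equations~\eqref{PTflux} and \eqref{Theta} then show that $\Theta$ is continuous in $h$ at every pixel and is at most a fixed multiple of its Kerr value.

By dominated convergence, the $n-1$ fluxes define a continuous map from the boundary of the cube to $\mathbb R^{n-1}$. The Borsuk-Ulam theorem says that such a map takes equal values at some pair $\pm h$. These are the two metrics. The lower bound on $|\Omega_+-\Omega_-|$ holds because some $|h_l|=1$.

For complex $\nu$ with $\operatorname{Re}\nu>0$, we have $|B_\nu(\Theta)|\le2|\nu|^3/(e^{\operatorname{Re}\nu/\Theta}-1)$. The difference of the spectra is therefore analytic inside a fixed ellipse with foci $\nu_0$ and $\nu_1$, and it is bounded there uniformly in $n$. Such a function differs from its Chebyshev interpolant by at most $Ce^{-cn}$ on the band (Theorem~8.2 of Ref.~\cite{Trefethen}). Here the interpolant is zero.
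\end{proof}

Suppose the spectrum in the band is known to within $\delta F$. Taking $n$ proportional to $\ln(1/\delta F)$, no analysis can recover $\Omega(r)$ for all these metrics with an error smaller than $c\,\delta\,[\ln(1/\delta F)]^{-j}$. For $j=1$, the shears $\Omega_{\pm,r}$ differ by an amount that does not shrink at all. For $a=0$, these metrics are spherically symmetric.

\section{Conclusions}
\label{concl}

Reference~\cite{CGYL} found that thermal disk spectra make a test of GR very difficult, because of an approximate degeneracy in a one-parameter, non-rotating model. We have shown that, with free radial functions in the metric and a fitted inclination, the degeneracy is exact for every subextremal spin and every inclination of the source below $90^\circ$. In the class \eqref{g} seen face-on, the complete spectrum constrains the orbits only through $\Lambda$. An observation with a lowest frequency and finite precision does not constrain them at all. In this setting, better telescopes cannot make the continuum alone verify the Kerr hypothesis, although a spectrum could still disagree with every Kerr model.

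Our results have several limits. Like other bumpy metrics, ours are not derived from field equations, and we imposed no energy condition. The curvature of the mimics in Theorems~\ref{main} and \ref{band} is locally bounded but need not be continuous. The exact mimics of Theorem~\ref{main} need not have the post-Newtonian limit of GR. We have also not shown that any fixed finite-parameter family is exactly degenerate. Bounds obtained within such a family remain valid, but they rest on the choice of that family.

The main open problem is whether a Kerr spectrum has a nontrivial exact mimic at the same nonzero inclination. It would also be useful to learn how much of the degeneracy survives limb darkening and returning radiation. Line profiles, timing and polarization depend on more than the area function, so they are the natural means of telling these BHs apart.

\begin{thebibliography}{99}
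\bibitem{NT} I. D. Novikov and K. S. Thorne, in \emph{Black Holes}, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973), p. 343.
\bibitem{PT} D. N. Page and K. S. Thorne, Astrophys. J. \textbf{191}, 499 (1974).
\bibitem{Zhang} S. N. Zhang, W. Cui, and W. Chen, Astrophys. J. \textbf{482}, L155 (1997).
\bibitem{BB} C. Bambi and E. Barausse, Astrophys. J. \textbf{731}, 121 (2011), arXiv:1012.2007.
\bibitem{CGYL} A. C\'ardenas-Avenda\~no, J. Godfrey, N. Yunes, and A. Lohfink, \emph{Experimental Relativity with Accretion Disk Observations}, arXiv:1903.04356.
\bibitem{RZ} L. Rezzolla and A. Zhidenko, Phys. Rev. D \textbf{90}, 084009 (2014).
\bibitem{Kong} L. Kong, Z. Li, and C. Bambi, Astrophys. J. \textbf{797}, 78 (2014), arXiv:1405.1508.
\bibitem{Hoormann} J. K. Hoormann, B. Beheshtipour, and H. Krawczynski, Phys. Rev. D \textbf{93}, 044020 (2016), arXiv:1601.02055.
\bibitem{Kraw} H. Krawczynski, Gen. Relativ. Gravit. \textbf{50}, 100 (2018), arXiv:1806.10347.
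\bibitem{Zhou} M. Zhou \emph{et al.}, Phys. Rev. D \textbf{99}, 104031 (2019), arXiv:1903.09782.
\bibitem{Tripathi} A. Tripathi \emph{et al.}, Astrophys. J. \textbf{897}, 84 (2020), arXiv:2001.08391.
\bibitem{Liu} C. Liu, X. Hu, Y. Mizuno, and T. Zhu, \emph{Relativistic Thermal Emission from Accretion Disks in Kerr-MOG Spacetimes}, arXiv:2606.08910.
\bibitem{DG} U. Danielsson and S. Giri, \emph{A rotating black-hole mimicker at all spins: the black shell, its thermodynamics and its electromagnetic observables}, arXiv:2612.06195.
\bibitem{Lima} H. C. D. Lima Junior, L. C. B. Crispino, P. V. P. Cunha, and C. A. R. Herdeiro, Phys. Rev. D \textbf{103}, 084040 (2021), arXiv:2102.07034.
\bibitem{Lobos} N. J. L. S. Lobos and E. T. Rodulfo, \emph{Photon sphere jet equivalence and the non-uniqueness of black-hole thermodynamics}, arXiv:2607.20573.
\bibitem{Bojarski} N. N. Bojarski, IEEE Trans. Antennas Propag. \textbf{30}, 778 (1982).
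\bibitem{BF} S. Benenti and M. Francaviglia, Gen. Relativ. Gravit. \textbf{10}, 79 (1979).
\bibitem{PK} G. O. Papadopoulos and K. D. Kokkotas, Class. Quantum Grav. \textbf{35}, 185014 (2018), arXiv:1807.08594.
\bibitem{GL} S. E. Gralla and A. Lupsasca, Phys. Rev. D \textbf{101}, 044032 (2020).
\bibitem{Hernquist} L. Hernquist, Astrophys. J. \textbf{356}, 359 (1990).
\bibitem{Mandache} N. Mandache, Inverse Problems \textbf{17}, 1435 (2001).
\bibitem{DHM} R. A. DeVore, R. Howard, and C. Micchelli, Manuscripta Math. \textbf{63}, 469 (1989).
\bibitem{Trefethen} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, Philadelphia, 2013).
\end{thebibliography}

\end{document}
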